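# Optimal flow through the disordered lattice: a short proof by tolls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Send equal amounts of traffic between all pairs of vertices of the $N\times N$ torus. An edge can carry a volume $f(e)\le B$ at cost $c(e)f^2(e)$, where the $c(e)$ are i.i.d. Aldous proved that the rescaled minimum cost converges. We give a short proof through the dual problem of setting tolls. It also identifies the limit, as the maximum over stationary tolls of an averaged first passage time constant minus a penalty.

## 1. Introduction

When edges grow more expensive with their load, no route through a network can be chosen without regard to the others. Aldous [1] introduced a model of this effect in a random medium. On the $N\times N$ torus, volume $N^{-3}$ is sent from each vertex to each vertex. There are $N^4$ pairs, routes have length of order $N$, and there are $2N^2$ edges. So the volume $f(e)$ on an edge is of order 1, and the minimum of $\sum_e c(e)f^2(e)$ should be of order $N^2$. The main theorem of [1] says that the mean minimum cost, divided by $N^2$, converges.

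The difficulty is that good flows in neighbouring blocks do not fit together. The proof in [1], the only earlier one we know, builds global flows from flows across squares by a Markov chain, and then repairs their sources and destinations. For the opposite bound it smooths and discretizes the boundary data of a square, so that a concentration inequality can be applied.

We use tolls instead of flows. The dual problem asks for edge tolls that make cheapest routes as expensive as possible, less a penalty. This helps in three ways.

(i) Tolls obey no conservation law, so they can be restricted to a box or passed to a weak limit without repair.

(ii) Once tolls are fixed, routes do not interact. What remains is first passage percolation, where subadditivity applies.

(iii) One toll field gives both the upper and the lower bound, so no near-optimal flow has to be constructed.

The model and the idea of taking local weak limits come from [1], but we use none of its results. The duality is classical in traffic assignment [4, 6], and Baillon and Carlier [3] used it for deterministic lattice limits. Beyond standard facts about weak convergence, we need only the minimax theorem and Kingman's theorem.

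*Plan of paper.* Section 2 gives the notation and results. Sections 3 and 4 prove the main theorem. Section 5, which is not needed for that proof, recovers Aldous's description of the limit by flows across squares. Section 6 has comments and related work.

## 2. Results and notation

**2.1. General notation.** Fix $\frac14<B<\infty$ and a distribution $\kappa$ on a bounded interval $[0,c^*]$. Write $U=[-\frac12,\frac12]^2$.

On a finite connected graph, a *path-flow* is a finite measure on oriented paths. Its *demand* $Q(v,w)$ is the mass of paths from $v$ to $w$. Its *volume* $f(e)$ is the integral of the number of times the path uses $e$, in either direction. It is *feasible* if $f(e)\le B$ for all $e$. For an *environment* $\mathbf c=(c(e))$ with values in $[0,c^*]$, put
$$
\operatorname{cost}(Q,\mathbf c)=\inf\sum_e c(e)f^2(e),
$$
the infimum being over feasible path-flows with demand $Q$.

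*Tolls* are nonnegative numbers $\ell=(\ell(e))$. Write $\ell(\sigma)$ for the total toll along a path $\sigma$, and $d(v,w)=d_\ell(v,w)$ for its infimum over paths from $v$ to $w$. The *penalty* of an edge is
$$
\phi(e)=\max_{0\le\theta\le B}\bigl(\ell(e)\theta-c(e)\theta^2\bigr).
$$
It is continuous in $(c(e),\ell(e))$, convex in $\ell(e)$, and lies in $[0,B\ell(e)]$. Taking $\theta=f(e)$ shows that every feasible path-flow satisfies
$$
c(e)f^2(e)\ge \ell(e)f(e)-\phi(e). \tag{1}
$$
Taking $\theta=B$ shows that
$$
h(e):=\phi(e)-\tfrac14\ell(e)\ \ge\ (B-\tfrac14)\,\ell(e)-c^*B^2 . \tag{2}
$$

**2.2. The main theorem.** On the torus $(\mathbb Z/N\mathbb Z)^2$, $N\ge3$, let $Q_N(v,w)=N^{-3}$ for all $v,w$. Let the $c(e)$ be i.i.d. with law $\kappa$, and put
$$
a_N=N^{-2}\,\mathbb E\operatorname{cost}(Q_N,\mathbf c).
$$

**Theorem 1** (Aldous [1], Theorem 1). *As $N\to\infty$, $a_N$ converges to a finite constant $\gamma(\kappa,B)$.*

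**2.3. Tolls on the lattice.** Call a random pair $(\mathbf c,\ell)$ on the edges of $\mathbb Z^2$ *symmetric* if its law is invariant under all automorphisms of the lattice and $\mathbb E\ell(e)<\infty$. For such a pair write
$$
m=\mathbb E\ell(e),\qquad \Phi=2\,\mathbb E\phi(e).
$$
If in addition $\mathbf c$ is i.i.d. with law $\kappa$ and $\ell$ is a measurable function of $\mathbf c$, call $\ell$ a *toll rule*. This function then commutes a.s. with translations, so the pair is ergodic under each nonzero translation.

Kingman's theorem [10] states that if $T$ is ergodic and the integrable variables $Y_n\ge0$ satisfy $Y_{n+k}\le Y_n+Y_k\circ T^n$, then $Y_n/n\to\inf_n\mathbb EY_n/n$ in $L^1$. So a toll rule has a *time constant* $\mu$:
$$
n^{-1}d(0,nz)\to\mu(z)\ \text{ in }L^1,\qquad \mu(z)\le\mathbb E d(0,z)\le m\|z\|_1\qquad(z\in\mathbb Z^2). \tag{3}
$$
The function $z\mapsto\mathbb Ed(0,z)$ is even and subadditive, hence $m$-Lipschitz for $\|\cdot\|_1$. It follows that $\mu$ extends to a seminorm on $\mathbb R^2$. By approximation with rational points,
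$$
n^{-1}\mathbb E d(0,z_n)\to\mu(u)\qquad\text{whenever } z_n/n\to u. \tag{4}
$$
Being convex and even in each coordinate, $\mu(u)$ is nondecreasing in $|u_1|$ and in $|u_2|$. Hence
$$
\mu(u)\le\mu(u+k)\qquad(u\in U,\ k\in\mathbb Z^2). \tag{5}
$$
Define the *value* of the toll rule to be
$$
J(\ell)=\int_U\mu(u)\,du-\Phi .
$$

**Theorem 2.** *The limit in Theorem 1 is $\gamma(\kappa,B)=\max J(\ell)$, the maximum being over toll rules.*

**2.4. Flows across squares.** We recall the description of the limit given in [1]. The *extended $M\times M$ square* consists of $\{0,\dots,M-1\}^2$ with its *inner* edges, together with $4M$ *boundary points*. These are the midpoints of the lattice edges leaving the square. Each boundary point $b$ is joined by a half-edge to the nearest vertex $\hat b$ of the square. The $c(e)$ are i.i.d. with law $\kappa$, except that they vanish on the top and right half-edges.

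A demand $Q$ between boundary points is *balanced* if the mass leaving at each boundary point equals the mass entering at the point directly opposite. Its *drift* is $M^{-2}\sum_{b,b'}(b'-b)Q(b,b')$. A demand is *isotropic* if it is a probability mixture of balanced demands whose drift modulo $\mathbb Z^2$ is uniformly distributed. Put
$$
c_{M,B}=\inf\{\mathbb E\operatorname{cost}(Q,\mathbf c): Q\text{ isotropic}\}.
$$

**Theorem 3** (Aldous [1], Theorem 2). *As $M\to\infty$, $M^{-2}c_{M,B}\to\gamma(\kappa,B)$.*

**2.5. Outline of proof.** Take nearly optimal tolls on the torus, pass to a local weak limit, and condition on the environment. This gives one toll rule $\bar\ell$ with $\limsup a_N\le J(\bar\ell)$ (Proposition 6). Conversely, any toll rule can be charged on the torus, which gives $\liminf a_N\ge J(\ell)$ (Proposition 8). Theorems 1 and 2 follow at once.

## 3. The upper bound

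**3.1. Duality.**

**Lemma 4.** *On a finite connected graph, let $Q$ be the demand of some feasible path-flow. Then*
$$
\operatorname{cost}(Q,\mathbf c)=\sup_{\ell\ge0}\Bigl(\sum_{v,w}Q(v,w)\,d_\ell(v,w)-\sum_e\phi(e)\Bigr). \tag{6}
$$
*There is a measurable map $\mathbf c\mapsto\ell$, taking finitely many values, that attains the supremum to within 1.*

*Proof.* Erasing loops only lowers volumes, so we may restrict to self-avoiding paths. The volumes $f$ of path-flows with demand $Q$ then form a compact convex set. Let $(f,\theta)$ range over the product of this set with $\{\theta:0\le\theta(e)\le B\text{ for all }e\}$. Then
$$
\operatorname{cost}(Q,\mathbf c)=\min_{f,\theta}\ \sup_{\ell\ge0}\ \sum_e\Bigl(c(e)\theta^2(e)+\ell(e)\bigl(f(e)-\theta(e)\bigr)\Bigr),
$$
because the supremum is infinite unless $f\le\theta$.

The minimax theorem [11] states that $\min\sup=\sup\min$ for a continuous function that is convex in a variable ranging over a compact convex set and concave in a variable ranging over a convex set. So we may minimize first. The minimum of $\sum_e\ell(e)f(e)$ is $\sum Q(v,w)d_\ell(v,w)$, and minimizing over $\theta(e)$ gives $-\phi(e)$. This proves (6).

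The expression maximized in (6) is Lipschitz in $\mathbf c$, uniformly in $\ell$. So it suffices to cut the cube of environments into finitely many small cells and choose nearly optimal tolls at one point of each. ∎

**3.2. A random straight line.** Tile the plane by the cells $v+U$, $v\in\mathbb Z^2$. Let $A$ and $V$ be uniform on $U$, independent of each other and of everything else. Let $X_t$ be the centre of the cell containing $A+tV$. Almost surely this ray avoids all corners. The cells it visits up to time $t$ then form a lattice path $\pi_t$ from $0$ to $X_t$, monotone in each coordinate. We use three facts.

(a) $X_{s+t}-X_s$ has the law of $X_t$.

(b) The mean number of edges of $\pi_t$ is $t/2$.

(c) $X_N$ is uniform modulo $N$.

Indeed, given $V$, the offset $A+sV-X_s$ is uniform on $U$. This gives (a), and also $\mathbb E(X_t\mid V)=tV$. By monotonicity, the mean length of $\pi_t$ is therefore $t\,\mathbb E\|V\|_1=t/2$. For (c), note that given $A$, the point $A+NV$ is uniform modulo $N$.

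On the torus, send mass $1/N$ from each vertex $v$ along $v+\pi_N$. By (c), the demand is $Q_N$. By (b) and symmetry, each of the $2N^2$ edges has volume $\frac14$. So Lemma 4 applies to $Q_N$, and $0\le a_N\le c^*/8$.

For a symmetric pair put $G(t)=\mathbb E\,d(0,X_t)$. By (a) and the triangle inequality, $G$ is subadditive. By (b), $G(t)\le\mathbb E\ell(\pi_t)=mt/2$. Dividing $N$ by $L$ with remainder gives
$$
\frac{G(N)}N\le\frac{G(L)}L+\frac{mL}{2N}. \tag{7}
$$

**3.3. Weak limits.** Our tolls will be bounded in $L^1$, but perhaps not uniformly integrable. We deal with this by measuring them against the straight line.

The *saving* available on a path $\sigma$ from $v$ to $w$ is
$$
\operatorname{sav}(\sigma)=\ell(\sigma)-d(v,w)\ge0 .
$$
For fixed tolls on $\mathbb Z^2$, let $S_L(\ell)$ be the mean of $\operatorname{sav}(\pi_L)$ over $(A,V)$. With $h$ as in (2), define
$$
H_L(\mathbf c,\ell)=\tfrac12\sum_{e\ni0}h(e)+L^{-1}S_L(\ell).
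$$
For a symmetric pair the two terms have means $\Phi-m/2$ and $m/2-G(L)/L$. So
$$
-\mathbb EH_L=G(L)/L-\Phi. \tag{8}
$$

**Lemma 5.** *Suppose that random pairs $(\mathbf c_n,\ell_n)$ converge in distribution, in the product topology, to a symmetric pair $(\mathbf c,\ell)$ in which $\mathbf c$ is i.i.d. with law $\kappa$. Then $\bar\ell=\mathbb E(\ell\mid\mathbf c)$ is a toll rule, and*
$$
\limsup_{L\to\infty}\ \limsup_{n\to\infty}\ \bigl(-\mathbb EH_L(\mathbf c_n,\ell_n)\bigr)\le J(\bar\ell).
$$

*Proof.* Conditioning on $\mathbf c$ preserves the symmetry and the mean toll, so $\bar\ell$ is a toll rule.

The saving on a fixed path $\sigma$ is the supremum of $\ell(\sigma)-\ell(\sigma')$ over the countably many paths $\sigma'$ with the same endpoints. Each of these is a linear function of finitely many tolls. Also $\pi_L$ takes only finitely many values. Hence $H_L$ is lower semicontinuous, and convex in $\ell$. By (2) it is bounded below. The portmanteau theorem and conditional Jensen's inequality now give
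$$
\liminf_n\mathbb EH_L(\mathbf c_n,\ell_n)\ge\mathbb EH_L(\mathbf c,\ell)\ge\mathbb EH_L(\mathbf c,\bar\ell).
$$
Apply (8) to $\bar\ell$. Since $X_L/L\to V$, (4) and bounded convergence give $G(L)/L\to\int_U\mu$. So $-\mathbb EH_L(\mathbf c,\bar\ell)\to J(\bar\ell)$. ∎

**3.4. Completing the upper bound.**

**Proposition 6.** *There is a toll rule $\bar\ell$ with $\limsup_N a_N\le J(\bar\ell)$.*

*Proof.* Take the tolls given by Lemma 4 on the torus. Move environment and tolls together by a uniform random translation and a uniform choice of the eight symmetries of the square. This changes neither the law of the environment nor the expression maximized in (6). Extending periodically gives a symmetric pair $(\mathbf c_N,\ell_N)$ on $\mathbb Z^2$. Write $m_N,\Phi_N,G_N$ for the associated quantities.

A lattice path projects to a torus path with the same toll. So by translation invariance and (c), the mean toll distance between two independent uniform vertices of the torus is at most $G_N(N)$. Taking expectations in Lemma 4 and dividing by $N^2$,
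$$
a_N-N^{-2}\le G_N(N)/N-\Phi_N. \tag{9}
$$
The left side is at least $-1$. By (2), the right side is at most
$$
m_N/2-\Phi_N\le 2c^*B^2-2(B-\tfrac14)m_N .
$$
Thus $m_N$ is bounded, and the pairs are tight.

Pass to a subsequence along which $a_N$ tends to its upper limit and the pairs converge in distribution. The limit law is invariant, and has finite mean toll by Fatou's lemma. Its environment is i.i.d. with law $\kappa$, since this holds for $\mathbf c_N$ in any fixed window once $N$ is large. By (7), (8) and (9), for each fixed $L$,
$$
a_N\le-\mathbb EH_L(\mathbf c_N,\ell_N)+o(1).
$$
Now apply Lemma 5. ∎

## 4. The lower bound

Fix a toll rule $\ell$, and write $\Lambda=\{0,\dots,N-1\}^2$.

**4.1. Distances in a box.** We need a weak form of the shape theorem, in which the error is charged to the two endpoints separately.

**Lemma 7.** *For each $\varepsilon>0$ and all large $N$, there are random variables $r(x)\ge0$, $x\in\Lambda$, such that $\mathbb Er(x)\le\varepsilon N$ and*
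$$
d(x,y)\ge\mu(y-x)-r(x)-r(y)\qquad(x,y\in\Lambda).
$$

*Proof.* Fix an integer $K>4m/\varepsilon$ and put $n=\lceil N/K\rceil$. Round each $x\in\Lambda$ down to a point $x'$ of the grid $n\{0,\dots,K-1\}^2$, so that $\|x-x'\|_1\le2n$. Let $\Delta$ be the sum of $|d(p,q)-\mu(q-p)|$ over the $K^4$ pairs of grid points. By stationarity and (3), $\mathbb E\Delta=o(N)$. Put
$$
r(x)=d(x,x')+\mu(x-x')+\Delta .
$$
The triangle inequalities for $d$ and $\mu$ give the stated inequality. By (3), $\mathbb Er(x)\le4mn+o(N)\le\varepsilon N$ for large $N$. ∎

**4.2. Completing the lower bound.**

**Proposition 8.** *For every toll rule $\ell$, $\liminf_N a_N\ge J(\ell)$.*

*Proof.* Identify the vertices of the torus with $\Lambda$. Call the $2N$ edges that wrap around *seam* edges, and the rest *inner* edges. The inner edges are lattice edges, and take their cost factors and tolls from the lattice. Give the seam edges independent cost factors with law $\kappa$. Let $r$ be as in Lemma 7.

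Consider a torus path from $v$ to $w$ that crosses seam edges $k$ times. Deleting those steps leaves $k+1$ lattice paths in $\Lambda$, say from $x_j$ to $y_j$ for $0\le j\le k$. The toll paid on inner edges is at least
$$
\sum_j d(x_j,y_j)\ \ge\ \mu\Bigl(\sum_j(y_j-x_j)\Bigr)-\sum_j\bigl(r(x_j)+r(y_j)\bigr).
$$
Adding the $k$ deleted unit steps to $\sum_j(y_j-x_j)$ gives a vector congruent to $w-v$ modulo $N$. Let $\langle w-v\rangle$ be the representative of this class in $(-N/2,N/2]^2$. Each unit step has $\mu$-length at most $m$. So by (5) and homogeneity, the toll is at least
$$
\mu(\langle w-v\rangle)-r(v)-r(w)-\sum_{\text{seam steps }xy}\bigl(m+r(x)+r(y)\bigr).
$$
Integrate this over a feasible path-flow with demand $Q_N$. Each vertex is the source of mass $1/N$ and the destination of mass $1/N$, and each seam edge carries at most $B$. Therefore
$$
\sum_{e\text{ inner}}\ell(e)f(e)\ \ge\sum_{z\in\mathbb Z^2\cap(-N/2,N/2]^2}\mu(z/N)-\frac2N\sum_{v\in\Lambda}r(v)-B\sum_{\text{seam edges }xy}\bigl(m+r(x)+r(y)\bigr).
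$$
The right side does not depend on the path-flow. By (1), subtracting $\sum_{e\text{ inner}}\phi(e)$ from it gives a lower bound for $\operatorname{cost}(Q_N,\mathbf c)$. Take expectations and divide by $N^2$. The first term is a Riemann sum, so
$$
\liminf_N a_N\ge\int_U\mu(u)\,du-(2+4B)\varepsilon-\Phi .
$$
Let $\varepsilon\to0$. ∎

*Proof of Theorems 1 and 2.* With $\bar\ell$ as in Proposition 6,
$$
\limsup_N a_N\le J(\bar\ell)\le\sup_\ell J(\ell)\le\liminf_N a_N .
$$
So all four are equal, and they lie in $[0,c^*/8]$. ∎

## 5. Flows across squares

We prove Theorem 3 by the same two arguments. Write $\gamma=\gamma(\kappa,B)$.

**5.1. The lower bound.** Let $\ell$ be a toll rule with $J(\ell)=\gamma$, and let $Q$ be an isotropic demand of a feasible path-flow. A path between distinct boundary points uses at least two half-edges. So $Q$ has mass at most $2MB$ off the diagonal. Apply (1) on the inner edges, and then (3), to get
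$$
\mathbb E\operatorname{cost}(Q,\mathbf c)\ge\sum_{b,b'}Q(b,b')\,\mathbb Ed(\hat b,\hat b')-M^2\Phi\ge\sum_{b,b'}Q(b,b')\,\mu(b'-b)-2mMB-M^2\Phi .
$$
For each demand in the mixture defining $Q$, the last sum is at least $M^2\mu(\text{drift})$, because $\mu$ is a seminorm. By isotropy and (5), the sum for $Q$ is thus at least $M^2\int_U\mu$. Hence $c_{M,B}\ge M^2\gamma-2mMB$.

**5.2. The upper bound.** Let $R=[-\frac12,M-\frac12]^2$. For nonzero $u\in U$, consider the lines $x_t=x_0+tu$. Give them the measure whose product with $dt$ is Lebesgue measure on the plane. The lines crossing a unit vertical segment then have measure $|u_1|$, and those crossing a unit horizontal segment have measure $|u_2|$.

Almost every line meeting $R$ determines a path between boundary points, through the cells it visits. If $u_1>0$, mass $u_1$ enters at each left boundary point and leaves at each right one, and similarly for the other signs and directions. So the demand is balanced and has drift $u$. Averaging over $u\in U$ gives an isotropic demand $Q^M$, and a path-flow with volume $\frac14$ on every edge and half-edge.

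Take the tolls given by Lemma 4 for $Q^M$. Writing each distance as the toll of the line minus its saving, we get
$$
\operatorname{cost}(Q^M,\mathbf c)-1\le-\sum_e h(e)-\int\operatorname{sav}(\text{line}), \tag{10}
$$
where the integral is over the lines and over $u$. In particular, (2) gives $\sum_e\ell(e)=O(M^2)$.

Extend the pair from the inner edges to $\mathbb Z^2$, giving every other edge cost factor 0 and toll $\sum_e\ell(e)$. This leaves distances between vertices of the square unchanged. Let $\Lambda'$ be the set of vertices of the square at distance at least $\sqrt M$ from the boundary of $R$. Fix $L$, and let $M$ be large.

By the triangle inequality, the saving on a path is at least the sum of the savings on disjoint stretches of it. Cut each line at times $t+L\mathbb Z$ and average over $t\in[0,L)$. This shows that
$$
\operatorname{sav}(\text{line})\ge L^{-1}\int\operatorname{sav}[x_t,x_{t+L}]\,dt ,
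$$
where $[x,y]$ is the path through the cells met by the segment from $x$ to $y$, and the integral is over those $t$ for which the segment lies in $R$.

Now integrate over the lines and over $u$, keeping only segments that start in a cell of $\Lambda'$. The cell of $v$ contributes $L^{-1}S_L$, evaluated at the tolls seen from $v$. Only $O(M^{3/2})$ edges have an endpoint outside $\Lambda'$, and $h$ is bounded below. So (10) gives
$$
\operatorname{cost}(Q^M,\mathbf c)\le-\sum_{v\in\Lambda'}H_L(\text{pair seen from }v)+O(M^{3/2}).
$$

Let $(\mathbf c_M,\ell_M)$ be the pair seen from a uniform vertex of $\Lambda'$, moved by a uniform choice of the eight symmetries fixing the origin. These symmetries preserve $H_L$, so
$$
|\Lambda'|^{-1}\,\mathbb E\operatorname{cost}(Q^M,\mathbf c)\le-\mathbb EH_L(\mathbf c_M,\ell_M)+o(1).
$$
For large $M$, the mean of $\ell_M(e)$ on any fixed edge is bounded, so these pairs are tight. A unit translation changes their law by $o(1)$ in total variation. Thus every subsequential limit is symmetric, and its environment is i.i.d. with law $\kappa$. Since $|\Lambda'|\sim M^2$, Lemma 5 and Theorem 2 give
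$$
\limsup_M M^{-2}c_{M,B}\le\limsup_M M^{-2}\,\mathbb E\operatorname{cost}(Q^M,\mathbf c)\le\gamma .
$$
This completes the proof of Theorem 3. ∎

## 6. Discussion

1. The hypothesis $B>\frac14$ gives tightness of the tolls through (2). Finiteness of $B$ controls the seam in Proposition 8. We make no claim about $B=\infty$ (Conjecture 23 of [1]), and we obtain no rate of convergence.

2. Every toll rule gives a lower bound on $\gamma$. For example, suppose $\kappa\{0\}<\frac12$, and choose $\eta>0$ with $\kappa[0,\eta]<\frac12$. Take $\ell(e)=\varepsilon\mathbf 1\{c(e)>\eta\}$. The time constant of i.i.d. planar tolls is a norm when their atom at zero is less than $\frac12$ [9]. So $\int_U\mu$ is a positive multiple of $\varepsilon$, while $\Phi\le\varepsilon^2/(2\eta)$. Hence $\gamma>0$, as suggested in comment 2 of [1, Section 5].

3. Comment 6 there speculates that the best isotropic demand does not depend on $\kappa$ or $B$, and proposes building one from straight lines. Section 5 above confirms an asymptotic version of this, using lines whose velocity is uniform on $U$.

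4. Comment 8 there records the equilibrium condition for optimal flows but does not exploit it. Lemma 4 is the dual form of that condition. The link between traffic equilibria and convex programming goes back to Beckmann, McGuire and Winsten [4]; for the dual problem see Fukushima [6].

5. The closest work in method is that of Baillon and Carlier [3], extended by Hatchi [8]. They pass to a continuum limit in the dual problem on fine networks, with deterministic, slowly varying costs and superlinear penalties. Here the costs vary randomly from edge to edge, and the penalty grows only linearly. Gladbach, Maas and Portinale [7] homogenize minimum-cost flows on stationary random graphs. They treat Lipschitz costs and a fixed finite number of commodities, so their theorem does not directly cover this model.

6. Two ingredients are standard in first passage percolation; see [2]. One is that a time constant is bounded above by finite-scale means, which underlies (7) and Lemma 5. The other is the coarse grid in Lemma 7, familiar from proofs of the shape theorem [5].
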